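\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathcal C}}
\def\WY{\mathcal{WY}}
\def\mfk{\mathfrak{K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[The pruning front conjecture for most H\'enon maps]{The pruning front conjecture and kneading theory for most strongly dissipative H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symbolic dynamics of the H\'enon maps $F_{a,b}$ with small Jacobian. Boro\'nski and \v{S}timac proved the pruning front conjecture, and built a kneading theory, for the Wang--Young parameters, a set of positive measure near the Misiurewicz quadratic maps. We obtain such a theory on a parameter set of asymptotically full measure.
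\begin{enumerate}
\item We define a binary partition by one formula, valid for all $a$.
\item We prove the pruning front conjecture under a single recurrence condition, which requires no expansion.
\item We show that the measure of the set of $a\in(1,2)$ for which this condition fails tends to $0$ with $b$.
\item Outside another such set, if the quadratic map has no attracting cycle, then the partition is generating, and the kneading set determines $F_{a,b}$ on the closure of the unstable manifold up to topological conjugacy.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{H\'enon attractors}
For small $b$, the H\'enon map $F_{a,b}(x,y)=(1+y-ax^2,bx)$ is an invertible perturbation of a quadratic map. Benedicks and Carleson \cite{BC2} found strange attractors for a positive measure set of values of $a$ near $2$. They also asked for a two-dimensional version of the kneading theory of Milnor and Thurston \cite{MT}. Wang and Young \cite{WY} replaced $2$ by any Misiurewicz parameter in $[1.5,2]$ and coded the attractor by two symbols. We denote their parameter set by $\WY$. Other constructions of strange attractors are given in \cite{Be,Ta}.

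A diffeomorphism has no critical point. In \cite{BC2,WY} a substitute is built in the same induction that selects the parameters and establishes exponential growth of derivatives. Notions of critical point that need no such induction are studied in \cite{PR,Ta,CP}.

\subsection{Pruning front conjecture}
Grassberger and Kantz \cite{GK} proposed to code the H\'enon attractor by cutting it along its primary tangencies. Cvitanovi\'c, Gunaratne and Procaccia \cite{CGP} conjectured that the itineraries of these tangencies, which form the pruning front, determine all the other itineraries. For the Lozi maps this was proved by Ishii \cite{I}, and a kneading theory was developed by Misiurewicz and \v{S}timac \cite{MS}. De Carvalho and Hall \cite{dCH} formulated a topological version, which Mendoza \cite{Me} verified for certain hyperbolic H\'enon maps. Near a quadratic map with an attracting cycle, the H\'enon maps were described by Barge and Holte \cite{BH}.

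The closest work to ours is that of Boro\'nski and \v{S}timac \cite{BS}. For parameters in $\WY$ they characterized all itineraries by a countable set of kneading sequences. They showed that maps with equal kneading sets are conjugate on their attractors, and that maps conjugate on their trapping discs have equal kneading sets.

In dimension one, kneading theory needs no hyperbolicity and is not tied to Misiurewicz maps. We show that, to a large extent, the same is true for the strongly dissipative H\'enon maps.

\subsection{Statement of results}
Fix a compact interval $I\subset(1,2)$. Throughout, $a\in I$ and $0<|b|<b_0$, where $b_0=b_0(I)$ is small. Multiplying the first coordinates along an orbit of $F=F_{a,b}$ by $a$, we obtain a solution $x=(x_n)_{n\in\Z}$ of
\begin{equation}\label{eq:H}
x_{n+1}=a-x_n^2+bx_{n-1}.
\end{equation}
We identify the set $K$ of points with bounded full orbits with the set of bounded solutions, so that $F$ is the shift. Let $X$ be the fixed point with $x_n>0$, let $W^u$ be its unstable manifold, and put $\Lambda=\Cl W^u$. In \cite{BS}, $\Lambda$ is the strange attractor.

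\subsubsection{The critical locus}
The expression
\[
-2x_0+\cfrac{b}{-2x_{-1}+\cfrac{b}{-2x_{-2}+\cdots}}+\cfrac{b}{-2x_{1}+\cfrac{b}{-2x_{2}+\cdots}}
\]
is the difference between the unstable and the stable slope at $x$, when these exist. In Section \ref{sec:cl} we replace it by a Lipschitz function $\pi$, the \emph{pivot}. It is defined for all sequences in $[-2,2]^\Z$ and does not depend on $a$. We write $\pi_n(x)=\pi(F^nx)$ and
\[
K^+=\{x\in K:\pi(x)\le0\},\quad K^-=\{x\in K:\pi(x)\ge0\},\quad \C=K^+\cap K^-.
\]
The points of $\C$ are \emph{critical}, and those of $\C\cap W^u$ are \emph{basic}. An \emph{itinerary} of $x$ is a sequence $s\in\{-,+\}^\Z$ with $F^nx\in K^{s_n}$ for all $n$. The partition is \emph{generating} if distinct points of $K$ never share an itinerary.

Put $\nu=|b|^{\theta}$ with $\theta=10^{-9}$; we make no attempt to optimize exponents. We say that $F$ satisfies \emph{condition} (G) if for every $j\ge1$
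\begin{equation}\tag{$\mathrm G_j$}
\max\big\{|\pi_0(x)|,\ |\pi_1(x)\cdots\pi_j(x)|\big\}\ge\nu^j\quad\text{for all }x\in K.
\end{equation}
The product of pivots plays the role of the derivative. Thus (G) allows the derivative along a critical orbit to \emph{decay} by the factor $\nu$ at every step, and $\nu\to0$ as $b\to0$.

\subsubsection{The kneading set}
Under (G), an orbit meets $\C$ at most once. Hence a critical point $z$ has exactly two itineraries, which differ at time $0$. They have a common \emph{past} $\dots s_{-2}s_{-1}$ and a common \emph{future} $\vec z=s_1s_2\dots$. The \emph{kneading set} $\mfk_F$ consists of the pairs (past, future) of the basic critical points.

Itineraries of points of $\Lambda$ are called \emph{admissible}, and those of points of $W^u$ are called \emph{$W^u$-admissible}. The latter \emph{begin with} $+^\infty$, meaning that $s_n=+$ for all sufficiently negative $n$. We write $\vec s_n=s_ns_{n+1}\dots$ and use the parity-lexicographical order on one-sided sequences: $s\prec s'$ if $s'_n\prod_{i<n}(-s_i)=+$ at the first index $n$ where they differ.

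\begin{theorem}\label{thm:Wu}
Let $F$ satisfy \textup{(G)}. A sequence $s$ that begins with $+^\infty$ is $W^u$-admissible if and only if $\vec s_{n+1}\preceq\vec z$ for every $n\in\Z$ and every basic critical point $z$ whose past is $\dots s_{n-2}s_{n-1}$.
\end{theorem}

\begin{theorem}\label{thm:closure}
Let $F$ satisfy \textup{(G)}. The basic critical points are dense in $\C\cap\Lambda$, and a sequence is admissible if and only if it is a limit of $W^u$-admissible sequences.
\end{theorem}

Together these two statements are the pruning front conjecture in the form proved in \cite[Theorems 1.1 and 1.2]{BS} for $\WY$.

\subsubsection{The classification}

\begin{theorem}\label{thm:class}
Let $F_1,F_2$ satisfy \textup{(G)} and have generating partitions. Then $\mfk_{F_1}=\mfk_{F_2}$ if and only if there is a topological conjugacy $\Lambda_1\to\Lambda_2$ that maps $\Lambda_1\cap K_1^\pm$ onto $\Lambda_2\cap K_2^\pm$.
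\end{theorem}

\subsubsection{The parameter set}
Our main result is that these theorems apply to most parameters. Let $q_a(x)=a-x^2$, and let $\Leb$ be outer Lebesgue measure.

\begin{theorem}\label{thm:most}
As $b\to0$, with either sign,
\[
\Leb\{a\in I: F_{a,b}\text{ does not satisfy \textup{(G)}}\}\to0 .
\]
Moreover, the measure of the set of $a\in I$ such that $q_a$ has no attracting cycle and the partition of $F_{a,b}$ is not generating also tends to $0$.
\end{theorem}

We do not prove that the exceptional sets are null for a fixed $b$. In Theorem \ref{thm:class} the conjugacy is required to respect the partition; on $\WY$, \cite{BS} instead derives equality of kneading sets from a conjugacy of discs. Our construction is independent of that in \cite{WY}, and we do not compare the two parameter sets point by point. The topological conjecture of \cite{dCH} is not considered.

\subsubsection{The approach}
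Continued fractions appear in Ishii's description of the pruning front of the Lozi maps \cite{I}. We regularize ours by an infimum, as in McShane's extension of Lipschitz functions. Under (G) the small pivots along an orbit are sparse. An induction on scales, in the spirit of \cite{FS} and of the fold periods in \cite{BC2}, then shows that derivatives behave like products of pivots (Section \ref{sec:cl}). Since \eqref{eq:H} is quadratic, the same applies to the difference of two orbits (Section \ref{sec:coding}). The combinatorial argument in Section \ref{sec:pfc} is modelled on \cite{MS,BS}.

Section \ref{sec:par} uses the bound periods of \cite{BC1,BC2}, and the observation from \cite{BC2} that few critical orbits can be distinguished at a given scale. In dimension one, parameter exclusion near Collet--Eckmann maps was carried out in \cite{Ts,GS}. We measure the progress of an orbit by the size of its derivative rather than by time. This gives only subexponential growth, as in \cite{BC1}, but it removes the need for large deviation estimates.

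\section{Preliminaries}

\subsection{Notation}\label{ss:not}
We put
\[
\beta=|b|,\qquad \mu=\nu^4,\qquad \lambda=\nu^{200}=\beta^{2\cdot10^{-7}},\qquad \kappa=\beta/\lambda^2 .
\]
Since $b$ is small, any constant independent of $b$ is smaller than any fixed positive power of $1/\beta$. We use this without comment. We also write $q=q_a$, $c_j=q^j(0)$ and $L_j=(q^{j-1})'(c_1)$. For $a\in I$ we have $-c_1<c_2<0$ and $c_2<c_3<c_1$.

If $x\in K$, then $M=\sup|x_n|$ satisfies $M^2\le a+(1+\beta)M$, so $M<2$. If two consecutive terms of a solution of \eqref{eq:H} lie in $[c_2-11\beta,c_1+2\beta]$, then so does the next one. Hence $\Lambda\subset K$, and all coordinates of points of $\Lambda$ lie in this interval.

The point $X$ is a saddle with unstable eigenvalue $\varrho<-1$. The points of $W^u$ are the sequences $(\xi(\varrho^nt))_n$, $t\in\R$, where $\xi'(0)=1$. The function $\xi$ depends continuously on $(a,b)$, locally uniformly in $t$, also at $b=0$. For $b=0$ it takes negative values, because $q^2$ is increasing on $[0,\xi(0)]$ and has no fixed point in $[0,\xi(0))$. By compactness of $I$, for small $b$ some point of $W^u$ has a coordinate below a negative constant that depends only on $I$.

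\subsection{The quadratic family: a recap}
The following facts are used only in Section \ref{sec:par}.

\begin{theorem}\label{thm:1D}
For almost every $a\in I$ one of the following holds.
\begin{enumerate}[\rm(A)]
\item The critical orbit converges to an attracting cycle, and $\inf_{j\ge1}|c_j|>0$.
\item There is an integer $N$ such that, for all $j\ge1$,
\begin{equation}\tag{Q1}
|L_j|\ge e^{j/N}/N,\qquad |c_j|\ge j^{-2}/N,\qquad\Big|\sum_{i\ge1}1/L_i\Big|\ge1/N .
\end{equation}
\end{enumerate}
\end{theorem}

The dichotomy and the first two inequalities are due to Avila and Moreira \cite[Theorems A and B]{AM}, building on \cite{Ly}; we discard the countably many $a$ with a periodic critical point. Levin \cite{Le} proved that the sum is nonzero whenever it converges absolutely. In case (B) all cycles are repelling, and the following hold.
\begin{enumerate}[(i)]
\item If $x\ne x'$ are real and have bounded orbits, then $q^n(x)q^n(x')<0$ for some $n\ge0$; see \cite[Chapter II]{dMvS}.
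\item Along real orbit segments that avoid a given neighborhood of $0$, the derivative grows uniformly exponentially; see \cite[Chapter III]{dMvS}.
\item There are $r,\gamma,C>0$ such that every component of the preimage under $q^s$ of the complex disc $B(0,r)$ has diameter at most $Ce^{-\gamma s}$; see \cite{PRS}.
\end{enumerate}

\subsection{The linearized equation}
A \emph{potential} is a sequence $v\in[-4,4]^\Z$. The potential of $x\in K$ is $v=-2x$. A \emph{solution on} $[n_0,\infty)$, where $n_0\ge-\infty$, is a sequence $u$ with
\begin{equation}\label{eq:lin}
u_{n+1}=v_nu_n+bu_{n-1}\qquad(n>n_0).
\end{equation}
Put $\|u\|_n=\max(|u_n|,\sqrt\beta|u_{n-1}|)$. Then
\begin{equation}\label{eq:norm}
\tfrac\beta5\|u\|_n\le\|u\|_{n+1}\le5\|u\|_n .
\end{equation}
The Wronskian $u_nu'_{n-1}-u_{n-1}u'_n$ of two solutions is multiplied by $-b$ at each step.

We call $u$ \emph{horizontal at} $n>n_0$ if $u_n\ne0$ and $|u_{n-i}|\le\lambda^{-i}|u_n|$ for $0<i\le n-n_0$. In that case $\|u\|_n=|u_n|$, and $|u_{n+j}|\le5^j|u_n|$ for $j\ge0$. Let $e^m$ be the solution on $[m,\infty)$ with $e^m_m=0$ and $e^m_{m+1}=1$. It is horizontal at $m+1$. We write $e=e^0$ and $U_j=\|e\|_j$.

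The next lemma is a form of the construction of most contracted directions in \cite{BC2}.

\begin{lem}\label{lem:y}
For each $n\ge2$ there is a solution $y_j=(-b)^jw_j$ on $[0,\infty)$ such that $w_0=1$ and
\begin{equation}\label{eq:w}
|w_j|\le\frac1{U_{j+1}}+5U_{j+1}\sum_{j<l<n}\frac{\beta^{l-j-1}}{U_lU_{l+1}}\qquad(0\le j<n).
\end{equation}
It satisfies $w_{j-1}=v_jw_j+bw_{j+1}$ and $w_je_{j+1}+be_jw_{j+1}=1$. If $e$ is horizontal at $n$, then $w_n=0$.
\end{lem}

\begin{proof}
Let $u$ be the solution with $u_0=1$ and $u_1=0$. Choose $\sigma_j$ so that $u-\sigma_je$ vanishes at an index, $j$ or $j-1$, where the maximum defining $U_j$ is attained. The Wronskian gives $\|u-\sigma_je\|_j=\beta^{j-1/2}/U_j$. Apply \eqref{eq:norm} and evaluate at the index chosen for $j+1$. This gives
\[
|\sigma_{j+1}-\sigma_j|\le5\beta^{j-1/2}/(U_jU_{j+1}).
\]
Put $y=u-\sigma_ne$. Then \eqref{eq:w} follows from
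\[
\sqrt\beta|y_j|\le\|u-\sigma_{j+1}e\|_{j+1}+|\sigma_n-\sigma_{j+1}|U_{j+1}.
\]
The two identities restate \eqref{eq:lin} and the value of the Wronskian of $e$ and $y$. The last claim holds by the choice of $\sigma_n$.
\end{proof}

\section{The critical locus}\label{sec:cl}

\subsection{The pivot}
A \emph{test vector of order} $k\ge1$ is a vector $w=(w_j)_{|j|\le k}$ with $w_0=1$ and $|w_j|\le\lambda^{-|j|}$. Its \emph{residuals} for a potential $v$ are
\[
r_{\pm j}=v_{\pm j}w_{\pm j}+bw_{\pm(j+1)}-w_{\pm(j-1)}\qquad(0<j<k).
\]
We put
\[
P(v,w)=v_0+b(w_1+w_{-1}),\qquad \err(v,w)=4\kappa^k+\sum_{0<|j|<k}(\beta/\lambda)^{|j|}|r_j|,
\]
and define the pivot by an infimum over all test vectors of all orders:
\[
\pi(v)=\inf_w\big(P(v,w)+\err(v,w)\big).
\]
The pivot of an orbit is that of its potential, and $\pi_n$ is the pivot of the $n$th shift.

\begin{lem}\label{lem:pivot}
For every test vector, $|\pi(v)-P(v,w)|\le\err(v,w)$. In particular, $|\pi(v)-v_0|\le4\kappa$. For any two potentials,
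\begin{equation}\label{eq:Lip}
\big|\pi(v')-\pi(v)-(v'_0-v_0)\big|\le\sum_{j\ne0}\kappa^{|j|}|v'_j-v_j| .
\end{equation}
\end{lem}

\begin{proof}
Let $w,w'$ have orders $k\le k'$, and put $W_j=w_jw'_{j-1}-w_{j-1}w'_j$. Then $W_1=w_1-w'_1$, and $W_j=-bW_{j+1}+r_jw'_j-r'_jw_j$ for $0<j<k$. Hence
\[
\beta|w_1-w'_1|\le2\kappa^k+\sum_{0<j<k}(\beta/\lambda)^j(|r_j|+|r'_j|).
\]
The same holds for negative indices. So $|P(v,w)-P(v,w')|\le\err(v,w)+\err(v,w')$, which gives the first claim. For the second, take $k=1$ and $w_{\pm1}=0$. Finally, $P(v,w)-v_0$ does not depend on $v$, and $|\err(v',w)-\err(v,w)|$ is at most the right side of \eqref{eq:Lip}.
\end{proof}

Thus $\pi$ is continuous, the sets $K^\pm$ are compact, and $|\pi|\le5$.

\begin{lem}\label{lem:fold}
Let $n\ge2$, and suppose that $U_j\ge\lambda^{(j-1)/4}$ for $1\le j\le n$. Let $h\ge1$, and let $u$ be a solution on $[-h,\infty)$ that is horizontal at $0$, with $u_0=1$. Then, for $0\le j\le n$,
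\[
u_j=\tilde\pi e_j+y_j,\qquad |y_j|\le\beta^{j/3},\qquad|\tilde\pi-\pi_0|\le4\kappa^{\min(h,n-1)} .
\]
\end{lem}

\begin{proof}
Take $y,w$ from Lemma \ref{lem:y}, and put $\rho=\lambda^{1/4}$. By \eqref{eq:w},
\[
|w_j|\le\rho^{-j}+10\cdot5^j\rho^{-2j-1}\le\lambda^{-j}\qquad(0<j<n).
\]
Hence $|y_j|\le(\beta/\lambda)^j$ for $j<n$, and $|y_n|\le5(\beta/\lambda)^{n-1}$. Since $u-y$ vanishes at $0$, it equals $\tilde\pi e$, where $\tilde\pi=u_1-y_1=v_0+b(u_{-1}+w_1)$. The numbers $u_{-j}$ and $w_j$ form a test vector of order $\min(h,n-1)$ with zero residuals. Now apply Lemma \ref{lem:pivot}.
\end{proof}

\subsection{Blocks}
The \emph{depth} $k_m$ of an orbit $x\in K$ at time $m$ is the largest integer $k\ge1$ with $|\pi_m|\le\mu^k$. It is $0$ if there is no such integer, and $\infty$ if $\pi_m=0$. For finite depth, $\mu^{k_m+1}<|\pi_m|\le5\mu^{k_m}$. If $(\mathrm G_j)$ holds and $0<j<4k_m$, then $|\pi_{m+1}\cdots\pi_{m+j}|\ge\nu^j$. This lower bound implies
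\begin{equation}\label{eq:sparse}
|\pi_{m+j}|\ge(\nu/5)^j,\qquad k_{m+1}+\dots+k_{m+j}\le j/3 .
\end{equation}

The \emph{block} at $m$ is the interval of integers $B=[m,m+\ell)$, where $\ell\ge1$ is least with $\sum_{i\in B}k_i<\ell$. The partial sums of $1-k_i$ increase by at most one at each step. Hence $\sum_{i\in B}k_i=\ell-1$, and $B\setminus\{m\}$ is a union of consecutive blocks.

Suppose that $k_m<\infty$ and \eqref{eq:sparse} holds for $0<j<4k_m$. If $k_m=0$, then $\ell=1$. Otherwise, taking $j=2k_m$ shows that the block exists and $\ell\le2k_m+1$. Then $\ell-1\le k_m+(\ell-1)/3$. In both cases
\begin{equation}\label{eq:len}
k_m\le\ell-1\le3k_m/2 .
\end{equation}
We call a block \emph{sparse} if \eqref{eq:sparse} holds for each of its elements $m$ and all $0<j<4k_m$.

The potential in the next lemma need not be that of the orbit which defines the block.

\begin{lem}\label{lem:block}
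Let $B=[m,m+\ell)$ be a sparse block with depths $k_i$, and let $v$ be a potential with $|\pi_i(v)|\ge\mu^{k_i+1}/4$ for $i\in B$. Let $u$ be a solution for $v$ on $[m-h,\infty)$, horizontal at $m$, where $h\ge\max(1,k_m/3)$. Then $u$ is horizontal at $m+\ell$, and
\[
2^{-\ell}\le\frac{u_{m+\ell}}{u_m\prod_{i\in B}\pi_i(v)}\le2^{\ell}.
\]
\end{lem}

\begin{proof}
Assume that $m=0$ and $u_0=1$, and write $\pi_i=\pi_i(v)$. We use induction on $\ell$, and prove horizontality in the stronger form
\begin{equation}\label{eq:strong}
|u_{\ell-i}|\le(1-2^{-\ell})\lambda^{-i}|u_\ell|\qquad(i\ge1).
\end{equation}
It is enough to check this for $i\le\ell$, since $u$ is horizontal at $0$. If $\ell=1$, then $|u_1-\pi_0|\le5\kappa$ and $|\pi_0|\ge\mu/4$, and both claims follow.

Let $\ell\ge2$. We have $k_1+\dots+k_j\le j/3$ for $j<\ell$. So the induction hypothesis applies to $e$, successively, on the blocks that make up $[1,\ell)$. If $j$ is the first element of one of these blocks, or $j=\ell$, we get
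\[
|e_j|\ge(\mu^{4/3}/8)^{j-1}\ge\mu^{2(j-1)} .
\]
By \eqref{eq:len}, every other $t\in[2,\ell]$ is followed by such a $j\le2t$. Hence $U_t\ge5^{-t}\mu^{4t-2}\ge\mu^{8(t-1)}$, and Lemma \ref{lem:fold} applies with $n=\ell$.

Since $\min(h,\ell-1)\ge(k_0+1)/4$, we have $|\tilde\pi-\pi_0|\le|\pi_0|/4$. Therefore $|\tilde\pi e_\ell|\ge\mu^{3\ell}$, and
\[
|y_{\ell-i}|\le\lambda^{\ell-i}\le8^{-\ell}\lambda^{-i}|\tilde\pi e_\ell|\qquad(0\le i\le\ell).
\]
The case $i=0$, together with the product formula for $e_\ell$, gives the product formula for $u_\ell$. For $1\le i\le\ell$, we use \eqref{eq:strong} for $e$ on the last block, whose length is less than $\ell$, to obtain
\[
|u_{\ell-i}|\le\frac{1-2^{1-\ell}+8^{-\ell}}{1-8^{-\ell}}\,\lambda^{-i}|u_\ell|\le(1-2^{-\ell})\lambda^{-i}|u_\ell| .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:tile}
Let $x\in K$ and $n_0<n$. Suppose that $(\mathrm G_j)$ holds for $j<n-n_0$, and that $4k_m\le n-m$ and $k_m\le3(m-n_0)$ for $n_0<m<n$. Then $e^{n_0}$ is horizontal at $n$, and $|e^{n_0}_n|\le2^{n-n_0}|\pi_{n_0+1}\cdots\pi_{n-1}|$.
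\end{cor}

\begin{proof}
By \eqref{eq:sparse} and \eqref{eq:len}, the block at each $m\in(n_0,n)$ lies in $(n_0,n)$ and is sparse. So $(n_0,n)$ is a union of consecutive sparse blocks, and Lemma \ref{lem:block} applies to each in turn.
\end{proof}

We will also need to control the past of a nearly critical point.

\begin{lem}\label{lem:past}
Suppose that $(\mathrm G_j)$ holds for $j\le2h$, and that $x\in K$ has $|\pi_0|<(\nu/5)^{2h}$. Then there is $n_0\in[-2h,-h]$ such that $k_m\le2(m-n_0)$ for $n_0<m<0$, and $e^{n_0}$ is horizontal at $0$.
\end{lem}

\begin{proof}
By \eqref{eq:sparse}, $4k_m\le|m|$ for $-2h\le m<0$. Let $n_0$ maximize $k_m-m$ on this interval. Then $\frac54|n_0|\ge2h$. Let $n_0<m<0$. If $m-n_0<4k_{n_0}$, then $k_m\le(m-n_0)/3$ by \eqref{eq:sparse}. Otherwise $k_m\le k_{n_0}+m-n_0\le2(m-n_0)$. Now apply Corollary \ref{cor:tile}.
\end{proof}

\begin{rem}
Under (G), a basic critical point is a tangency in the usual sense. Its tangent vector $u$ to $W^u$ is horizontal at very negative times. No block contains the time $0$, so $u$ is horizontal at $0$ by Lemma \ref{lem:block}. The proof of that lemma gives $U_j\ge\mu^{8(j-1)}$ for all $j$. Letting $n\to\infty$ in Lemma \ref{lem:fold}, we get $|u_j|\le\beta^{j/3}|u_0|$ for all $j\ge0$.
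\end{rem}

\section{Coding of orbits}\label{sec:coding}

Let $x\ne x'$ be points of $K$, with potentials $v,v'$ and pivots $\pi_n,\pi'_n$. The difference $d=x'-x$ is an exact solution of \eqref{eq:lin} on $\Z$ for the potential
\[
\bar v=(v+v')/2=v-d .
\]
Since $d$ is bounded and does not vanish at two consecutive times, $|d_i|\lambda^{-i}$ attains a positive maximum on each half-line $i\le n$. At a maximizer, $d$ is horizontal. Thus $d$ \emph{is horizontal at arbitrarily negative times}.

\begin{lem}\label{lem:two}
Suppose that $d$ is horizontal at $m$.
\begin{enumerate}[\rm(a)]
\item We have $|\pi'_m-\pi_m+2d_m|\le|d_m|/50$. If $\pi_m\pi'_m\ge0$ and $|\pi'_m|\le|\pi_m|$, then $0<|d_m|\le|\pi_m|$ and $0.45\le(\pi_m-d_m)/\pi_m\le1.05$.
\item Assume \textup{(G)}, and let $s,s'$ be itineraries of $x,x'$ with $s_m=s'_m$. Then there is $m'>m$ such that $\pi_i\pi'_i>0$ for $m<i<m'$, $d$ is horizontal at $m'$, and
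\[
\sgn d_{m'}=\sgn d_m\prod_{m\le i<m'}(-s_i).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Horizontality gives $\sum_{i\ne0}\kappa^{|i|}|d_{m+j+i}|\le5^j|d_m|/100$ for $j\ge0$. With $j=0$, inequality \eqref{eq:Lip} gives the first claim of (a). The second follows from it, since $\pi_m-d_m$ differs from $(\pi_m+\pi'_m)/2$ by at most $|d_m|/100$.

In (b) we may assume that $|\pi'_m|\le|\pi_m|$. Then $\pi_m\ne0$, and $x$ has a sparse block $[m,m')$. By (a) and \eqref{eq:Lip}, $\pi_m(\bar v)/\pi_m\ge1/4$. Let $0<j<m'-m$, so that $k_m\ge1$ and $j\le3k_m/2$. By \eqref{eq:Lip} and \eqref{eq:sparse}, both $\pi'_{m+j}$ and $\pi_{m+j}(\bar v)$ differ from $\pi_{m+j}$ by at most
\[
3\cdot5^j|d_m|\le3\cdot5^j\nu^{4k_m}\le\tfrac12(\nu/5)^j\le\tfrac12|\pi_{m+j}| .
\]
So Lemma \ref{lem:block} applies to $\bar v$ and $d$, and $\sgn\pi_i(\bar v)=\sgn\pi_i=-s_i$ on the block.
\end{proof}

From now until the end of Section \ref{sec:pfc} we assume (G).

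\begin{prop}\label{prop:order}
Let $s,s'$ be itineraries of $x,x'$, and let $d=x'-x$ be horizontal at $m$.
\begin{enumerate}[\rm(a)]
\item If $d_m>0$, then $\vec s_m\preceq\vec s\,'_m$.
\item If $n\ge m$, $\pi_n=0$, and $s_i=s'_i$ for $m\le i<n$, then $\pi'_n\ne0$ and $\vec s\,'_{n+1}\preceq\vec s_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $s$ and $s'$ agree on $[m,n)$ and $\pi_n\pi'_n\le0$. Repeated use of Lemma \ref{lem:two}(b) cannot step over $n$. Hence $d$ is horizontal at $n$, and $\sgn d_n=\sgn d_m\prod_{m\le i<n}(-s_i)$. By Lemma \ref{lem:two}(a), $\pi'_n-\pi_n$ has the sign of $-d_n$.

For (a), let $n$ be the first disagreement, if there is one. Then $s'_n=\sgn d_n$, as required.

In (b) we get $\pi'_n\ne0$ and $s'_n=\sgn d_n$. We are free to choose $s_n=s'_n$. Apply (a) at time $n$. If $d_n>0$, it gives $+\vec s_{n+1}\preceq+\vec s\,'_{n+1}$. If $d_n<0$, it gives $-\vec s\,'_{n+1}\preceq-\vec s_{n+1}$. Here the sign is the first symbol of the sequence, and both relations mean that $\vec s\,'_{n+1}\preceq\vec s_{n+1}$.
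\end{proof}

Since horizontal times exist arbitrarily far in the past, we obtain the following.

\begin{cor}\label{cor:nec}
Let $z\in\C$, and let $x\in K$ have an itinerary $s$ such that $\dots s_{-2}s_{-1}$ is the past of $z$. Then $\vec s_1\preceq\vec z$. If $x\in\C$, then $x=z$.
\end{cor}

We order the sequences that begin with $+^\infty$ by comparing their tails from a sufficiently negative even time. On sequences that agree before time $n$, this order is the order of the tails $\vec s_n$ or its reverse, depending only on the common past.

\begin{cor}\label{cor:mono}
If $s,s'$ are itineraries of the points of $W^u$ with parameters $t<t'$, then $s\preceq s'$.
\end{cor}

\begin{proof}
As $n\to-\infty$ we have $d_n\sim\varrho^n(t'-t)$. So $d$ is horizontal and positive at all sufficiently negative even times, and Proposition \ref{prop:order}(a) applies.
\end{proof}

\section{The pruning front conjecture and the classification}\label{sec:pfc}

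Let $s$ begin with $+^\infty$. An \emph{$n$-bracket} for $s$ is a pair of points of $W^u$, together with itineraries $t\preceq s\preceq t'$ of these points that agree with $s$ before time $n$. By Corollary \ref{cor:mono}, every point of the closed arc of $W^u$ between them has an itinerary that agrees with $s$ before time $n$.

\begin{lem}\label{lem:bracket}
An $n$-bracket with $t_n=t'_n$ is an $(n+1)$-bracket. If $t_n\ne t'_n$, then its arc contains a point $F^{-n}z$, where $z$ is a basic critical point with past $\dots s_{n-2}s_{n-1}$. If moreover $\vec s_{n+1}\preceq\vec z$, then we get an $(n+1)$-bracket by putting $F^{-n}z$ in place of the point whose $n$th symbol is not $s_n$.
\end{lem}

\begin{proof}
If $t_n=t'_n$, then $s_n$ is the same symbol, because $s$ lies between $t$ and $t'$. Otherwise $\pi_n$ vanishes on the arc by the intermediate value theorem, which gives $z$. The point $F^{-n}z$ has an itinerary with tail $s_n\vec z$ at time $n$. If $\vec s_{n+1}\preceq\vec z$, this tail lies between $\vec s_n$ and every sequence that starts with the symbol opposite to $s_n$. So $s$ lies between this itinerary and the one we keep.
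\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Wu}]
The condition is necessary by Corollary \ref{cor:nec}. For the converse, recall from Subsection \ref{ss:not} that some $W^u$-admissible sequence contains the symbol $-$. By shifting, its first $-$ can be placed at any time. Choose $n$ such that $s_i=+$ for $i\le n+1$. The shifts with first $-$ at $n$ and at $n+1$ lie on opposite sides of $s$, so they give an $n$-bracket.

Lemma \ref{lem:bracket} now produces $m$-brackets with nested arcs for all $m\ge n$. A point common to these arcs has, for each $m$, an itinerary that agrees with $s$ before time $m$. It has at most two itineraries, so $s$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $z\in\C\cap\Lambda$, with itineraries $s^\pm$. We construct basic critical points whose pasts agree with that of $z$ for an arbitrarily long time.

Since $q(c_1)=c_2$ and $c_2<c_3<c_1$, there is $\eta=\eta(I)>0$ such that one of any three consecutive coordinates of $z$ lies in $[c_2+\eta,c_1-\eta]$. Take $n_0$ from Lemma \ref{lem:past}, with $h$ large, and choose $m\in\{n_0+1,n_0+2,n_0+3\}$ with $z_m$ in this interval. Then
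\begin{equation}\label{eq:slow}
|\pi_n(z)|>\mu^{7(n-m+1)}>12\lambda^{n-m+1}\qquad(m\le n<0).
\end{equation}
Let $\tilde s^\pm$ be obtained from $s^\pm$ by changing all symbols before time $m$ to $+$.

By Lemma \ref{lem:bracket}, applied to $X$ and a point whose first $-$ is at time $0$, there is a basic critical point $\hat z$ with past $+^\infty$. It has an itinerary equal to $+$ up to time $1$, and $\hat z_i=c_i+O(\beta)$ for $i=1,2$. So $F^{1-m}\hat z$ and $F^{2-m}\hat z$ have itineraries equal to $+$ before time $m$. At time $m$, their differences with $z$ have opposite signs and modulus at least $\eta/2$. These differences are therefore horizontal at $m$. By Proposition \ref{prop:order}(a), the two points form an $m$-bracket for both $\tilde s^+$ and $\tilde s^-$.

We check that Lemma \ref{lem:bracket} carries this bracket up to time $0$. Let $m\le n<0$, and let $x\in W^u$ satisfy $\pi_n(x)=0$ and have the same symbols as $z$ on $[m,n)$. Suppose that $d=z-x$ is not horizontal at any time in $[m,n]$. Then the maximum of $|d_i|\lambda^{-i}$ over $i\le n$ is attained before $m$. Hence $|d_i|\le4\lambda^{i-m+1}$ for $i\le n$, and $|d_{n+j}|\le4\cdot5^j\lambda^{n-m+1}$ for $j\ge0$. By \eqref{eq:Lip}, this contradicts \eqref{eq:slow}. So Proposition \ref{prop:order}(b) applies, and gives the inequality required in Lemma \ref{lem:bracket} for both $\tilde s^\pm$.

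We arrive at a common $0$-bracket for $\tilde s^+$ and $\tilde s^-$. These sequences differ at time $0$, so $t_0\ne t'_0$. Thus there is a basic critical point with the same symbols as $z$ on $[m,0)$. As $h\to\infty$, every accumulation point of these critical points is critical and has the past of $z$. By Corollary \ref{cor:nec} it equals $z$. This proves the density.

Since $\pi_n(z)\ne0$ for $n\ne0$, both itineraries of $z$, and all their shifts, are limits of $W^u$-admissible sequences. If the orbit of $x\in\Lambda$ misses $\C$, the same holds for its itinerary by continuity of $\pi$. Conversely, the admissible sequences form a closed set, because $\Lambda\cap K^\pm$ are compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\Sigma$ be the set of admissible sequences of a map $F$ as in the theorem. The map $\iota:\Sigma\to\Lambda$ that sends an itinerary to its point is well defined and onto. Its graph is closed, so it is a continuous map of compact spaces, and it semiconjugates the shift to $F$.

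The nontrivial fibers of $\iota$ are the shifts of the pairs of itineraries of points of $\C\cap\Lambda$. By Theorem \ref{thm:closure}, these pairs form the closure of the set of pairs given by $\mfk_F$. By Theorems \ref{thm:Wu} and \ref{thm:closure}, $\Sigma$ is also determined by $\mfk_F$. Hence, if $\mfk_{F_1}=\mfk_{F_2}$, then $\iota_1(s)\mapsto\iota_2(s)$ is the required conjugacy.

Conversely, a conjugacy that respects the partitions preserves itineraries. It sends $X_1$ to $X_2$, and therefore $W^u_1$ onto $W^u_2$. So it matches the basic critical points, together with their pasts and futures.
\end{proof}

\section{The parameter set}\label{sec:par}

\subsection{One-dimensional estimates}

\begin{lem}\label{lem:Q2}
Let $a$ satisfy \textup{(Q1)}. For every small $\delta>0$ there is $\chi>0$ with the following property.
\begin{enumerate}
\item[\rm(Q2)] If $x\in\R$ and $|q^j(x)|>\delta/4$ for $0\le j<s$, then $|(q^s)'(x)|\ge\chi e^{\chi s}$. If also $|q^s(x)|<\delta$, then $|(q^s)'(x)|\ge\delta^{1/20}$.
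\end{enumerate}
\end{lem}

\begin{proof}
The first claim is fact (ii) after Theorem \ref{thm:1D}. By fact (iii), there is $J=O(\log(1/\delta))$ such that the components of $q^{-j}(B(0,r))$ have diameter less than $\delta/4$ for $j>J$. Put $\rho=\min(r,J^{-2}/N)$, and pull $B(0,\rho)$ back along the orbit. The $j$th pullback, $j\ge1$, does not contain $0$. For $j\le J$ this is because $|c_j|\ge\rho$, and for $j>J$ it is because of its diameter. So the corresponding inverse branch of $q^s$ is holomorphic on $B(0,\rho)$, and it is bounded by $3$. Cauchy's estimate gives $|(q^s)'(x)|\ge\rho/6\ge\delta^{1/20}$.
\end{proof}

Let $E=E(N,\delta,\chi)$ be the compact set of $a\in I$ that satisfy (Q1) and (Q2), where $\delta$ is small in terms of $N$. Countably many such sets cover case (B) of Theorem \ref{thm:1D}. We fix one of them and assume that $a\in E$ and that $b$ is small in terms of $N,\delta,\chi$. Constants $C$ depend only on $N,\delta,\chi$ and $I$. The symbol $o(1)$ refers to $b\to0$ and is uniform in everything else.

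\begin{lem}\label{lem:out}
There are $\gamma_0,\eps_0>0$ with the following property. Let $x\in K$, and suppose that $|x_j|\ge\delta/3$ and $|\rho_j+2x_j|\le\eps_0$ for $m\le j<m+s$. Then $\prod|\rho_j|\ge\gamma_0e^{\gamma_0s}$. If also $|x_{m+s}|\le2\delta/3$, then $\prod|\rho_j|\ge\delta^{1/10}$.
\end{lem}

\begin{proof}
A segment of bounded length is $o(1)$-close to an orbit of $q$. So for such segments the bounds of (Q2) hold for $\prod|\rho_j|$ up to a factor $2$, provided that $\eps_0$ is small. Cutting into segments of a fixed length $s_0$ with $\chi e^{\chi s_0}\ge4$ gives the first claim. It implies the second for large $s$, and the remaining values of $s$ are bounded.
\end{proof}

A time $m$ is a \emph{return} of $x\in K$ if $|\pi_m|<\delta$. At a return $|x_m|\le2\delta/3$, and at other times $|x_m|\ge\delta/3$. Suppose that $0$ is a return, and put
\[
D_n=\max_{1\le j\le n}|e_j|,\qquad\alpha=1/100 .
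\]
The \emph{bound period} $p\le\infty$ of this return is the least $n$ with $D_n\ge|\pi_0|^{-3/2}$. Note that $U_n\le D_n\le5^{n-1}$, and that $D_n\le5|\pi_0|^{-3/2}$ for $n\le p$. A time $n$ with $1\le n<p$ is a \emph{violation}, of \emph{size} $D_n$, if
\[
|\pi_n|<\min(\delta,D_n^{-\alpha}).
\]
For returns at other times, these notions are defined by shifting. Let $D^*=D^*(a,b)$ be the infimum of the sizes of all violations of all orbits in $K$, with $D^*=\infty$ if there are none. We will show that $D^*=\infty$ for most $a\in E$, and that this has the desired consequences.

\begin{lem}\label{lem:start}
If $0$ is a return, $n\le p$ and $D_n\le\beta^{-1/10}$, then $e_n/L_n$ and $-\pi_n/(2c_n)$ lie in $[1/2,2]$. Consequently $D^*\ge\beta^{-1/10}$.
\end{lem}

\begin{proof}
Put $\tau=\pi_0^2+3\beta$. Then $|x_1-c_1|\le\tau$ and $D_n\le10\tau^{-3/4}$. We show by induction on $j\le n$ that
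\[
e_j/L_j\in[1/2,2],\qquad|x_j-c_j|\le2\tau|L_j|\sum_{i\le j}|L_i|^{-1}.
\]
In this proof the implied constants depend only on $N$. Suppose that the claims hold up to $j$. For $i\le j$ we have $|L_i|\le20\tau^{-3/4}$. So (Q1) gives $j=O(\log(1/\tau))$, $|c_i|\ge\tau^{1/100}$ and $|x_i-c_i|=O(\tau^{1/4})$. Hence each of the numbers
\[
\pi_i,\qquad-(x_i+c_i),\qquad e_{i+1}/e_i=-2x_i+be_{i-1}/e_i
\]
equals $-2c_i(1+O(\tau^{1/5}))$. For small $\delta$, any product of at most $j$ such error factors lies in $[1/2,2]$. Since
\[
x_{i+1}-c_{i+1}=-(x_i+c_i)(x_i-c_i)+bx_{i-1},
\]
both claims follow for $j+1$.

Now $|\pi_n|\ge n^{-2}/N$ and $D_n\ge e^{n/N}/(2N)$. So $|\pi_n|\ge D_n^{-\alpha}$ for $n$ large in terms of $N$, and $|\pi_n|\ge\delta$ for the remaining $n$.
\end{proof}

\subsection{Growth of derivatives}

\begin{lem}\label{lem:growth}
There is a constant $C_1$ with the following property. Suppose that $0$ is a return, $n\le p$ is finite, no time before $n$ is a violation, and $D_n\le2D^*$. Then:
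\begin{enumerate}[\rm(a)]
\item $U_n\ge D_n^{1-2\alpha}/C_1$ and $n\le C_1D_n^{0.01\alpha}$.
\item If $n$ is a violation, then $e$ is horizontal at $n$, $D_n\le C|e_n|$, and $D_j^2/U_j\le CD_n^{1+0.51\alpha}$ for $1\le j\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) by induction on $\lceil\log_2D_n\rceil$, for all orbits at once. Fix a large constant $\bar D$. For $D_n\le\bar D$, Lemma \ref{lem:start} and (Q1) give (a) with some $C_1=C_1(\bar D)\ge1$. Let $D_n>\bar D$. Until (a) is proved, the constants $C$ do not depend on $\bar D$ or $C_1$.

{\bf (1) Free times.} The time $1$ is \emph{free}. If $m$ is free and is not a return, the next free time is $m+1$. If $m$ is a free return with bound period $p'$, the next free time is $m+p'$. We check that $e$ is horizontal at each free time up to $n$. After a non-return $m$ this is clear, since $e_{m+1}/e_m=-2x_m+O(\beta/\lambda)$.

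Let $m<n$ be a free return at which $e$ is horizontal. Put $\sigma=|\pi_m|$, so that $D_m^{-\alpha}\le\sigma<\delta$. Let $p',e',U',D'$ refer to $F^mx$. For $j\le p'$,
\[
D'_j\le5\sigma^{-3/2}\le5D_n^{3\alpha/2}<D_n/2\le D^* .
\]
So this return has no violation, and the induction hypothesis applies to it. It gives $p'\le C_1(5D_n^{3\alpha/2})^{0.01\alpha}$ and $U'_j\ge(D'_j)^{1-2\alpha}/C_1$. We also have $\sigma\ge5^{-\min(m,p'-1)}$. Hence, by Lemma \ref{lem:fold},
\begin{equation}\label{eq:bound}
e_{m+j}=e_m(\tilde\pi e'_j+y_j),\quad\tfrac34\sigma\le|\tilde\pi|\le\tfrac54\sigma,\quad|y_j|\le\beta^{j/3}\quad(0\le j\le p').
\end{equation}
In particular,
\begin{equation}\label{eq:gain}
\begin{gathered}
|e_{m+p'}|\ge\tfrac12\sigma D'_{p'}|e_m|\ge\tfrac12\sigma^{-1/2}|e_m|,\\
|e_{m+j}|\le3|e_m|\max(1,\sigma D'_j)\le6|e_{m+p'}|\qquad(0<j\le p').
\end{gathered}
\end{equation}
Thus $e$ is horizontal at $m+p'$.

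By \eqref{eq:gain} and Lemma \ref{lem:out}, from one free return to the next $|e|$ grows by a factor of at least $\frac12\delta^{-1/2}\delta^{1/10}\ge2$. The same estimates give
\begin{equation}\label{eq:free}
D_m\le C|e_m|\qquad\text{for every free }m\le n .
\end{equation}
So there are at most $C\log D_n$ free returns before $n$. Each run of free non-returns before $n$ has length at most $C\log D_n$. Therefore, if $\bar D$ is large,
\[
n\le C\log^2D_n+C\log D_n\cdot C_1(5D_n^{3\alpha/2})^{0.01\alpha}\le C_1D_n^{0.01\alpha}.
\]

{\bf (2) Bound times.} Let $m$ be a free return as above, and let $j_0$ be least with $\beta^{j_0/3}\le\sigma/(4C_1)$. Then $j_0\le p'$ and $5^{j_0}\le10\sigma^{-0.01}$. For $j_0\le j\le p'$, \eqref{eq:bound} gives $U_{m+j}\ge\frac12\sigma|e_m|U'_j$. For $j<j_0$ we use $U_{m+j}\ge5^{-j_0}U_{m+j_0}$. Together with \eqref{eq:gain} and \eqref{eq:free}, this shows that for $0<j\le p'$,
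\begin{equation}\label{eq:UD}
U_{m+j}\ge\frac{\sigma^{1.01}|e_m|(D'_j)^{1-2\alpha}}{20C_1},\qquad D_{m+j}\le C|e_m|\max(1,\sigma D'_j).
\end{equation}
Since $\sigma(D'_j)^{2\alpha}\le1$, we get $D_{m+j}/U_{m+j}\le CC_1\sigma^{-1.01}\le CC_1D_n^{1.01\alpha}$. For large $\bar D$ this is at most $C_1D_n^{2\alpha}$. This proves (a) if $n$ is not free. If $n$ is free, use \eqref{eq:free}.

{\bf (3) Violations.} Let $n$ be a violation. Then $D_n>\bar D$ by Lemma \ref{lem:start}. The time $n$ is free. Otherwise $n=m+j$ with $0<j<p'$, and then $|\pi_n|\ge\min(\delta,(D'_j)^{-\alpha})\ge\min(\delta,D_n^{-\alpha})$.

By step (1), it only remains to bound $D^2/U$ inside a bound period. That period ends by time $n$. So \eqref{eq:gain} gives $|e_m|\le2\sigma^{1/2}D_n$ and $\sigma D'_j|e_m|\le2D_n$. By \eqref{eq:UD}, the ratio $D_{m+j}^2/U_{m+j}$ is at most $CD_n\sigma^{-0.51}$ if $\sigma D'_j\le1$. Otherwise it is at most $CD_n\sigma^{-0.01}(D'_j)^{2\alpha}\le CD_n\sigma^{-0.04}$. Since $\sigma\ge D_n^{-\alpha}$, this proves (b).
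\end{proof}

\begin{prop}\label{prop:G}
If $5^J<D^*$, then $(\mathrm G_j)$ holds for all $j\le J$. In particular, $D^*=\infty$ implies \textup{(G)}.
\end{prop}

\begin{proof}
Let $j\le J$ be least such that some orbit has $|\pi_0|<\nu^j$ and $|\pi_1\cdots\pi_j|<\nu^j$. Then $0$ is a return, $j<p$, and no time up to $j$ is a violation.

Let $0<m<j$. By $(\mathrm G_m)$ we have $|\pi_1\cdots\pi_m|\ge\nu^m$. Hence $k_m\le m/3$ and $|\pi_{m+1}\cdots\pi_j|<\nu^{j-m}$. By $(\mathrm G_{j-m})$ it follows that $|\pi_m|\ge\nu^{j-m}$, so $4k_m\le j-m$. Corollary \ref{cor:tile} and Lemma \ref{lem:growth}(a) now give
\[
2^j|\pi_1\cdots\pi_{j-1}|\ge|e_j|=U_j\ge1/C_1 .
\]
Also $|\pi_j|\ge\delta5^{-j}$. Thus $|\pi_1\cdots\pi_j|\ge\delta10^{-j}/C_1\ge\nu^j$, a contradiction.
\end{proof}

\subsection{Comparison of two orbits}
Let $x$ and $n\ge2$ satisfy the hypotheses of Lemma \ref{lem:growth}, with $e$ horizontal at $n$. Take $y,w$ from Lemma \ref{lem:y}. Then $w_n=0$, and by \eqref{eq:w} and Lemma \ref{lem:growth}(a),
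\begin{equation}\label{eq:wcrude}
|w_j|\le CD_{j+1}^{4\alpha-1}\le Cj^{-2}\qquad(0<j<n).
\end{equation}
Let $x'$ be a bounded orbit of $F_{a',b}$, where $a'\in I$. Put $\Delta=a'-a$ and $d=x'-x$. Then
\begin{equation}\label{eq:forced}
d_{j+1}=v_jd_j+bd_{j-1}+f_j,\qquad f_j=\Delta-d_j^2 .
\end{equation}
In particular $|d_{j+1}|\le4|d_j|+\beta|d_{j-1}|+|\Delta|$, and therefore
\begin{equation}\label{eq:future}
|d_{m+j}|\le6^j\big(|d_m|+\beta|d_{m-1}|+|\Delta|\big)\qquad(j\ge0).
\end{equation}
Define
\[
R=d_1+bw_1d_0,\quad\tau=|R|+|\Delta|+d_0^2,\quad A=\sum_{0<j<n}|w_j|D_j^2,\quad T=\sum_{0<j<n}w_j .
\]

\begin{lem}\label{lem:compare}
If $\tau A$ is less than a small constant, then $|d_j|\le C\tau D_j+|d_0|$ for $1\le j\le n$, and
\[
|d_n/e_n-R-T\Delta|\le C\tau(\tau A+\beta).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:y}, $e^i_j=w_ie_j-(-b)^{j-i}e_iw_j$. Variation of constants in \eqref{eq:forced} gives
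\[
d_j=d_0y_j+\Big(R+\sum_{0<i<j}w_if_i\Big)e_j-w_j\sum_{0<i<j}(-b)^{j-i}e_if_i .
\]
Let $S$ be a constant that bounds $\sum_{0<j<n}|w_j|$, and put $M=2S+3$. We show by induction that $|d_j-d_0y_j|\le M\tau D_j$. If this holds for $0<i<j$, then $d_i^2\le2M^2\tau^2D_i^2+C\beta^2\tau$ for these $i$. Hence
\[
|d_j-d_0y_j|\le D_j\big(|R|+2S|\Delta|+4M^2\tau^2A+C\beta^2\tau\big)\le M\tau D_j,
\]
provided that $4M^2\tau A\le1$. For $j=n$ the formula reads $d_n/e_n=R+T\Delta-\sum w_id_i^2$, which gives the second claim.
\end{proof}

\begin{prop}\label{prop:gen}
If $D^*=\infty$, then the partition is generating.
\end{prop}

\begin{proof}
Suppose that $x\ne x'$ in $K$ share an itinerary, and let $d=x'-x$. Then $\sup|d_n|=o(1)$. Indeed, otherwise a limit as $b\to0$ would give $a\in E$ and two bounded orbits of $q_a$ with $x_0\ne x'_0$ and $x_nx'_n\ge0$ for all $n$. This contradicts fact (i) after Theorem \ref{thm:1D}.

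Let $d$ be horizontal at $m$. We find a later horizontal time.

Case 1. The time $m$ is not a return for at least one of the two orbits. Then $|x_m|\ge\delta/3$ and $d_{m+1}/d_m=-2x_m+o(1)$. So $d$ is horizontal at $m+1$.

Case 2. The time $m$ is a return for both orbits. By symmetry we may assume, within this case, that $m=0$ and $|\pi'_0|\le|\pi_0|$. Lemma \ref{lem:two}(a) gives $0<|d_0|\le|\pi_0|$. By Lemma \ref{lem:growth}(a) the bound period $p$ of $x$ is finite, and $e$ is horizontal at $p$ because $|e_p|=D_p$. We use the notation above with $n=p$ and $\Delta=0$.

The numbers $d_{-j}/d_0$ and $w_j$ form a test vector of order $p-1$. Its only nonzero residuals are $r_{-j}=d_{-j}^2/d_0$. Since $|\pi_0|\ge5^{1-p}$, its error is at most $|\pi_0|/100$. Its value $P$ satisfies $R=d_0(P-d_0)$. So Lemma \ref{lem:two}(a) gives
\[
\tfrac13|\pi_0d_0|\le|R|\le2|\pi_0d_0|,\qquad\tau\le4|R| .
\]
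By \eqref{eq:wcrude} and Lemma \ref{lem:growth}(a), $A\le CD_p^{1+5\alpha}\le C|\pi_0|^{-1.6}$. Hence $\tau A\le C|d_0|^{0.4}=o(1)$. Lemma \ref{lem:compare} now gives
\[
|d_p|\ge\tfrac12|R|D_p\ge\tfrac16\delta^{-1/2}|d_0|,\qquad|d_j|\le C|d_p|\quad(0\le j\le p).
\]
So $d$ is horizontal at $p$.

We iterate. By Lemma \ref{lem:out}, from one occurrence of Case 2 to the next, $|d|$ grows by a factor of at least $\frac16\delta^{-2/5}\ge2$. If Case 2 occurs only finitely often, then $|d|$ eventually grows exponentially. In both situations $d$ is unbounded, a contradiction.
\end{proof}

\subsection{The excluded parameters}
For each $a\in E$ with $D^*<\infty$, choose an orbit $x$ with a return at $0$ whose first violation $n$ has size $D_n<2D^*$. By Lemma \ref{lem:start}, $D\le D_n<2D$ for some $D=2^i\beta^{-1/10}$ with $i\ge0$. Put $h=\lceil10\log D/\log(1/\beta)\rceil$. Then
\begin{equation}\label{eq:h}
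D^{10}\le\beta^{-h}\le D^{20},\qquad(5/\nu)^{2h}\le\lambda^{-h}\le D^{4\cdot10^{-6}},\qquad h<n .
\end{equation}
Cover $[-2,2]^2$ by a grid of squares of side $\lambda^{6h}$. The \emph{type} of $a$ consists of $D$, $n$, and a square of the grid that contains $(x_{-h},x_{-h+1})$. By \eqref{eq:h} and Lemma \ref{lem:growth}(a), there are at most $CD^{0.02\alpha}$ types with a given $D$.

Let $a,a'$ have the same type, and let $x,x'$ be the chosen orbits. By Lemma \ref{lem:growth}(b), the notation of the previous subsection applies. By the definition of a violation,
\begin{equation}\label{eq:small}
|\pi_0|,|\pi'_0|<D^{-2/3},\qquad|\pi_n|,|\pi'_n|<D^{-\alpha}.
\end{equation}
We first show that the two critical values differ by approximately $\Delta$.

\begin{lem}\label{lem:root}
If $|\Delta|\le1/D$, then $|d_0|\le2D^{-2/3}$ and $|R-\Delta|\le2\lambda|\Delta|+9D^{-4/3}$.
\end{lem}

\begin{proof}
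By \eqref{eq:h} and Proposition \ref{prop:G}, Lemma \ref{lem:past} applies to $x$. So there is a solution $g$ on $[-h,\infty)$ with $g_0=1$ and $|g_{-j}|\le\lambda^{-j}$. The numbers $g_{-j}$ and $w_j$ form a test vector of order $h$ with zero residuals. Hence $\tilde\pi=v_0+b(g_{-1}+w_1)$ satisfies $|\tilde\pi|\le2D^{-2/3}$. Put $\zeta=d-d_0g$. Then $\zeta$ solves \eqref{eq:forced} with the same $f$, $\zeta_0=0$, and
\begin{equation}\label{eq:R}
R=\tilde\pi d_0+\Delta-d_0^2+b\zeta_{-1}.
\end{equation}

Since the types agree, \eqref{eq:future} gives $|d_{-j}|\le\lambda^{5h}$ for $0\le j\le h$. So $|\zeta_{-j}|\le2\lambda^{4h}$. Put
\[
Z_j=\beta^j|\zeta_{-j}|,\qquad Z=\max_{0\le j\le h}Z_j,\qquad\omega=|\Delta|+d_0^2+D^{-9}.
\]
Then $\beta^j|f_{-j}|\le2\kappa^j\omega+4\lambda^{4h}Z$. The Wronskian $W_m=g_m\zeta_{m-1}-g_{m-1}\zeta_m$ satisfies $W_{m+1}=-bW_m-g_mf_m$, with $W_0=\zeta_{-1}$ and $|W_{1-h}|\le1$. Therefore
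\[
Z_1\le\beta^h+\sum_{0<j<h}(\beta/\lambda)^j|f_{-j}|\le\lambda\omega+\lambda^{3h}Z .
\]
Solving \eqref{eq:forced} backwards gives $Z_{j+1}\le4Z_j+\beta Z_{j-1}+\beta^j|f_{-j}|$. Hence $Z\le6^h(Z_1+\omega+4\lambda^{4h}Z)$. The last two bounds together give
\[
Z\le\lambda^{-h}\omega,\qquad Z_1\le2\lambda\omega .
\]

We estimate the past of $d$ by $|d_{-j}|\le\lambda^{-j}|d_0|+\beta^{-j}Z$ for $j\le h$, and by $|d_{-j}|\le4$ for $j>h$. We estimate its future by \eqref{eq:future}. This gives
\[
\sum_{j\ne0}\kappa^{|j|}|d_j|\le2\lambda|d_0|+4\lambda^{-3h}\omega\le6\lambda|d_0|+D^{-0.9}.
\]
By \eqref{eq:Lip} and \eqref{eq:small}, $|d_0|\le D^{-2/3}+6\lambda|d_0|+D^{-0.9}$, which is the first claim. The second now follows from \eqref{eq:R}.
\end{proof}

\begin{lem}\label{lem:gap}
If $|\Delta|\le D^{-1-0.6\alpha}$, then $|\Delta|\le D^{-1-0.9\alpha}$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:root}, $R=\Delta(1+o(1))$ and $\tau\le3|\Delta|$.

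We need a sharper bound on $A$ than \eqref{eq:wcrude} provides. Let $j<l<n$ and $i=l-j-1$. By \eqref{eq:norm} and Lemma \ref{lem:growth}(a),
\[
\beta^iU_{j+1}/U_l\le\min(5^i,CD^{2\alpha}\beta^i)\le C2^{-i}D^{0.01\alpha},
\]
where we took the geometric mean with weights $199/200$ and $1/200$. By \eqref{eq:w} and Lemma \ref{lem:growth}(b),
\[
|w_j|D_j^2\le CD^{0.01\alpha}\max_{j<l\le n}D_l^2/U_l\le CD^{1+0.52\alpha}.
\]
Thus $A\le CD^{1+0.53\alpha}$ and $\tau A=o(1)$. Lemma \ref{lem:compare} gives $d_n=\Delta e_n(1+T+o(1))$.

As $b\to0$ we have $x_0\to0$ and $n\to\infty$. So for each fixed $j$ we have $e_{j+1}=L_{j+1}+o(1)$. The identity $w_je_{j+1}+be_jw_{j+1}=1$ then gives $w_j=1/L_{j+1}+o(1)$. By \eqref{eq:wcrude},
\[
1+T=\sum_{j\ge1}1/L_j+o(1).
\]
Hence (Q1) and Lemma \ref{lem:growth}(b) give
\[
|d_n|\ge|\Delta|D/C\ge D^{-0.9\alpha}/C .
\]

By Lemma \ref{lem:compare}, $|d_j|\le C|d_n|$ for $0\le j\le n$. By \eqref{eq:future}, $|d_{n+j}|\le2\cdot6^j|d_n|$. In \eqref{eq:Lip} at time $n$, the negative times contribute at most $\kappa^h\le D^{-9}$. It follows that $|\pi'_n-\pi_n|\ge|d_n|>2D^{-\alpha}$, which contradicts \eqref{eq:small}.
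\end{proof}

\begin{prop}\label{prop:measure}
$\Leb\{a\in E:D^*(a,b)<\infty\}\le C|b|^{1/10000}$.
\end{prop}

\begin{proof}
Fix $D$, and cut $I$ into at most $2D^{1+0.6\alpha}$ intervals of length at most $D^{-1-0.6\alpha}$. By Lemma \ref{lem:gap}, the parameters of a given type in a given interval form a set of diameter at most $D^{-1-0.9\alpha}$. So the parameters with this value of $D$ have measure at most $CD^{-0.28\alpha}$. Now sum over $D=2^i\beta^{-1/10}$, $i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most}]
Let $\eps>0$. By Theorem \ref{thm:1D} and Lemma \ref{lem:Q2}, all of $I$ except a set of measure $\eps$ is covered by finitely many sets $E(N,\delta,\chi)$ and a compact set $E_0$ of parameters in case (A). On each $E(N,\delta,\chi)$, Propositions \ref{prop:G}, \ref{prop:gen} and \ref{prop:measure} show that (G) holds and the partition is generating outside a set of measure $o(1)$.

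Let $a\in E_0$, and let $x\in K$ have $|\pi_0|<\nu$. Then $x_0=o(1)$. So $x$ follows the critical orbit into a trapping neighborhood of the attracting cycle, and stays there. By compactness of $E_0$, the numbers $|\pi_j|$, $j\ge1$, are bounded below by a positive constant independent of $a$, $x$ and small $b$. Hence (G) holds on all of $E_0$ for small $b$.

Thus both measures in the theorem have upper limit at most $\eps$ as $b\to0$.
\end{proof}

\end{document}
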